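\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Isometries into $C^*$-algebras]{Isometries into $C^*$-algebras: a criterion in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a linear contraction between $C^*$-algebras has the form given by Holszty\'nski's theorem, with a 1-1 Jordan *-homomorphism in place of the composition operator, if and only if it does not decrease the quantity $\|a\otimes\bar a+b\otimes\bar b\|$. This extends the Blecher--Hay theorem on complete isometries to the largest possible class of isometries. We also determine the algebras on which every $n$-isometry has this form, and prove an approximate version for complete contractions.
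\end{abstract}

\maketitle

\section{Introduction.}

An isometry between commutative $C^*$-algebras which is not surjective need not be a weighted composition operator, but it always contains one. This is the theorem of Holszty\'nski \cite{Hol}:

\begin{theorem}\label{hol}
For compact Hausdorff spaces $K_1,K_2$, a linear contraction $T:C(K_1)\to C(K_2)$ is isometric precisely when $T(f)|_E=\gamma\cdot(f\circ\varphi)$ for all $f$, for some closed $E\subset K_2$, some unimodular $\gamma\in C(E)$, and some continuous surjection $\varphi:E\to K_1$.
\end{theorem}

Blecher and Hay \cite{BH} found a noncommutative version. Let $T:A\to B$ be a linear map between $C^*$-algebras, and regard $B$ as a subalgebra of $B^{**}$. In their terminology, a {\em reducing $\wedge$-compression} of $T$ is a map
$$R=T(\cdot)e=fT(\cdot),$$
where $e,f$ are projections in $B^{**}$. Thus $T$ is block diagonal, and $R$ is one of its two blocks. Their main theorem \cite[Theorem 3.1]{BH} says that a complete contraction is a complete isometry exactly when it has a reducing $\wedge$-compression $u\theta(\cdot)$, with $\theta$ a 1-1 *-homomorphism and $u$ a partial isometry such that $u^*u\theta=\theta$.

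For isometries which are not complete, Kadison's theorem on the surjective case \cite{Ka} shows that $\theta$ must be allowed to be a Jordan *-homomorphism. We will say that a contraction is {\em of Holszty\'nski type} if it has a reducing $\wedge$-compression as above with $\theta$ a 1-1 Jordan *-homomorphism.

Chu and Wong \cite{CW} attached to each contraction $T$ a {\em structure projection} $p_T\in B^{**}$ for which $T(\cdot)p_T$ preserves the Jordan triple product. For an isometry $T$ they proved that $T(\cdot)p_T$ is isometric if $A$ is commutative, but that in general it can be zero. Their results were extended to $JB^*$-triples and to real scalars in \cite{CM,AP}. Cheung, Li and Poon \cite{CLP} showed that isometries $M_n\to M_k$ are of Holszty\'nski type when $k\le 2n-1$, and that this can fail for larger $k$. Recently Mori \cite{Mo} described the isometries of finite corank, and refuted a general form for matrix isometries suggested in \cite{CLP}. In \cite[Section 4]{BH2}, Blecher and Hay proposed the maps for which $T(\cdot)p_T$ is isometric as a good noncommutative notion of isometry. These are just the maps of Holszty\'nski type. We know of no earlier metric description of them.

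Our main result, Theorem \ref{main}, supplies one. {\em A linear contraction $T:A\to B$ between arbitrary $C^*$-algebras is of Holszty\'nski type if and only if}
\begin{equation}\label{pair}
\|a\otimes\bar a+b\otimes\bar b\|\;\le\;\|T(a)\otimes\overline{T(a)}+T(b)\otimes\overline{T(b)}\|\qquad(a,b\in A).
\end{equation}
The norms here are minimal tensor norms. If $T$ is also 2-contractive, then $\theta$ is a *-homomorphism. So the conclusion of Blecher and Hay needs no complete boundedness, and the required lower bound can be checked on two elements at a time. In particular, a complete contraction which is completely isometric on each subspace of dimension at most two is a complete isometry.

Two variables are necessary, since with $b=0$ condition (\ref{pair}) says only that $T$ is an isometry. Nor can (\ref{pair}) be replaced by isometry at one fixed matrix level. Theorem \ref{niso} gives the exact range in which such a hypothesis suffices.

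We then consider maps which are only almost isometric. In the commutative case these were studied by Benyamini \cite{Be} and Jarosz \cite{Ja}, and in the surjective noncommutative case by Ricard and Roydor \cite{RR}. Theorem \ref{approx} is an approximate version of our criterion for complete contractions, with constants independent of $A$ and $B$. It uses sums of arbitrary length, and Example \ref{ex} shows that here two variables are no longer enough.

We finish this section by fixing notation and listing the standard results that we use. All maps are linear, all ideals are closed and two-sided, and $A\ne 0$. Representations named $\sigma$ are nondegenerate. We write $T_n$ for the map induced by $T$ on $M_n(A)$, and call $T$ an $n$-isometry if $T_n$ is isometric. We write $y^\circ$ for the element $y$ viewed in the opposite algebra, so that $\|[y_{ij}^\circ]\|=\|[y_{ji}]\|$. A {\em Jordan triple morphism} is a bounded map preserving $\{a,b,c\}=\frac12(ab^*c+cb^*a)$, and a {\em triple morphism} is one preserving $ab^*c$.

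For a finite tuple $\mathbf a=(a_k)$ in $A$, put
$$\nu(\mathbf a)=\Big\|\sum_k a_k\otimes\bar a_k\Big\|_{A\otimes_{\min}\bar A},$$
where $\bar A$ is the complex conjugate algebra. If $A\subset B(H)$, this is the norm of the operator $X\mapsto\sum_k a_kXa_k^*$ on the Hilbert--Schmidt class, whose norm we write as $\|\cdot\|_2$. This quantity comes from Haagerup's work on injectivity \cite{Ha}, and it underlies Pisier's space $OH$ \cite[Chapter 7]{Pi}. It is unchanged by taking adjoints or passing to the opposite algebra. Also $\nu(S\mathbf a)\le\|S\|_{cb}^2\,\nu(\mathbf a)$ for any map $S$ defined on the span of the $a_k$.

\begin{itemize}
\item[(F1)] A unital contraction $S$ between $C^*$-algebras is positive, and $S(h)^2\le S(h^2)$ for $h=h^*$. If $S$ is 2-contractive, then it is 2-positive and $S(a)^*S(a)\le S(a^*a)$ for all $a$. See \cite{Pau}.
\item[(F2)] A complete contraction from a subspace of a $C^*$-algebra $B$ into $B(H_1,H_2)$ has the form $W^*\pi(\cdot)V$, with $\pi$ a representation of $B$ and $V,W$ contractions. If $B$ is unital one may take $\pi$ unital. Alternatively, by adding a zero representation, one may take $V,W$ to be isometries. An $n$-contractive map into $M_n$ is completely contractive (Smith's lemma). See \cite[Chapter 8]{Pau}.
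\item[(F3)] (Kadison transitivity, \cite[Section II.4]{Ta}.) Let $\sigma:A\to B(H)$ be irreducible, $E\subset H$ finite dimensional, $z\in B(H)$ and $\epsilon>0$. Then $\sigma(x)=z$ on $E$ for some $x\in A$ with $\|x\|\le\|z\|+\epsilon$. If $z$ is selfadjoint, $x$ may be chosen selfadjoint.
\item[(F4)] (\cite[Theorem 3.3]{St}.) If $\theta:A\to B(K)$ is a Jordan *-homomorphism, there is a projection $z$ commuting with $\theta(A)$ such that
$$\tilde\theta(a)=\big(\theta(a)z,\;(\theta(a)(1-z))^\circ\big)$$
defines a *-homomorphism into $B(K)\oplus B(K)^{op}$. In particular $\ker\theta$ is an ideal, and $\theta$ is isometric if it is 1-1.
\end{itemize}

\section{Preliminary results.}

The first three lemmas are known, and we include their short proofs. The first rests on Haagerup's Cauchy--Schwarz inequality \cite{Ha,Pi}.

\begin{lemma}\label{trace}
Let $\mathbf x$ and $\mathbf y$ be tuples of the same length in $B(H)$ and $B(K)$. Then
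$$\nu(\mathbf x)=\sup\Big\{\sum_k\tr(x_kXx_k^*Y):\;X,Y\ge0,\ \|X\|_2=\|Y\|_2=1\Big\},$$
and $\nu(\mathbf x\oplus\mathbf y)=\max\{\nu(\mathbf x),\nu(\mathbf y)\}$.
\end{lemma}

\begin{proof}
Let $Z,Z':K\to H$ be Hilbert--Schmidt. Write $Z=|Z^*|^{1/2}v|Z|^{1/2}$ with $v$ a partial isometry, and similarly for $Z'$. The Cauchy--Schwarz inequality gives
$$\Big|\sum_k\tr(x_kZy_k^*Z'^*)\Big|^2\le\sum_k\tr(x_k|Z^*|x_k^*|Z'^*|)\;\sum_k\tr(y_k|Z|y_k^*|Z'|).$$
Taking $\mathbf y=\mathbf x$ proves the formula. It then follows that $\|\sum x_k\otimes\bar y_k\|^2\le\nu(\mathbf x)\nu(\mathbf y)$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{jtm}
Let $R$ be a Jordan triple morphism from a $C^*$-algebra $A$ into a $W^*$-algebra $M$. Then there is a partial isometry $u\in M$ such that $\theta=u^*R(\cdot)$ is a Jordan *-homomorphism and $R=u\theta(\cdot)$. Consequently $u^*u\theta=\theta$, and $R(a)^*R(b)=\theta(a)^*\theta(b)$. If $A$ is unital we may take $u=R(1)$.
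\end{lemma}

\begin{proof}
The weak* continuous extension of $R$ to $A^{**}$ is again a Jordan triple morphism, so we may assume that $A$ is unital. Put $u=R(1)$. Then $u=uu^*u$ and $R(x)=R\{1,x^*,1\}=uR(x^*)^*u$. Hence $R(x)=uu^*R(x)=R(x)u^*u$, and $\theta(x^*)=\theta(x)^*$. Finally $\theta(x^2)=u^*R\{x,1,x\}=\theta(x)^2$.
\end{proof}

Conversely, such a product $u\theta(\cdot)$ is a Jordan triple morphism. So a contraction is of Holszty\'nski type exactly when it has a reducing $\wedge$-compression which is a 1-1 Jordan triple morphism.

For a contraction $T:A\to B$, call the elements $\Delta=\{Ta,Tb,Tc\}-T\{a,b,c\}$ the {\em defects} of $T$. The structure projection $p_T$ of \cite{CW} is the largest projection $e\in B^{**}$ which commutes with all $T(a)^*T(b)$ and satisfies $\Delta e=0$ for all defects $\Delta$. It can be constructed in the manner of \cite{BH}.

\begin{lemma}\label{struct}
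Let $D\subset B$ be the $C^*$-algebra generated by the elements $T(a)^*T(b)$. Let $I$ be the ideal of $D$ generated by the elements $\Delta^*\Delta$, and let $p\in D^{**}\subset B^{**}$ be its support projection. Then $p_T=1-p$, and $T(\cdot)p_T$ is a Jordan triple morphism. If $T(\cdot)e=fT(\cdot)$ is a reducing $\wedge$-compression and a Jordan triple morphism, then $e\le p_T$.
\end{lemma}

\begin{proof}
The projection $1-p$ commutes with $D$, and $\Delta(1-p)=0$. If $e$ also has these properties, then $Ie=0$, so $e\le1-p$. For any projection $e$ commuting with $D$, the defects of $T(\cdot)e$ are the elements $\Delta e$. This gives the remaining claims, since $T(\cdot)e=fT(\cdot)$ implies $T(a)^*T(b)e=T(a)^*fT(b)=eT(a)^*T(b)$.
\end{proof}

The next lemma takes the place of the triple envelope, which is not available for mere contractions. The argument is of a kind familiar from the theory of contractive projections \cite{CE,ES,FR}.

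\begin{lemma}\label{left}
Let $T:A\to B$ and $S:B\to B(H)$ be contractions such that $\sigma=ST$ is a representation. Then $T$ has a reducing $\wedge$-compression $R$ which is a Jordan triple morphism with $\ker R\subset\ker\sigma$.
\end{lemma}

\begin{proof}
Extend $T,S,\sigma$ weak* continuously to the second duals, and put $t=T(1)$. For a unit vector $\zeta\in H$, the normal functional $\langle S(\cdot)\zeta,\zeta\rangle$ has norm one and takes the value 1 at $t$. In the universal representation of $B$ it equals $\langle\,\cdot\,\xi,\eta\rangle$ for some unit vectors $\xi,\eta$, and then $t\xi=\eta$ and $t^*\eta=\xi$. It follows that $S(tt^*y)=S(y)$ for all $y\in B^{**}$.

The map $S_1(y)=S(ty)$ is a normal unital contraction, hence positive, and $S_1(t^*y)=S(y)$. Let $e$ be its support projection. Thus $S_1(y)=S_1(eye)$, and $S_1$ is faithful on $eB^{**}e$. Since $S_1(1-t^*t)=0$, the element $v=te$ satisfies $v^*v=e$. Define
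$$\theta:A^{**}\to eB^{**}e,\qquad\theta(x)=v^*T(x)e.$$
This is a unital contraction, and $S_1\theta=\sigma$. For $h=h^*$, (F1) gives $\theta(h^2)\ge\theta(h)^2$ and also $S_1(\theta(h)^2)\ge\sigma(h)^2=S_1(\theta(h^2))$. By faithfulness, $\theta$ is a Jordan *-homomorphism.

If $w\in A^{**}$ is unitary, then $\theta(w)^*\theta(w)+\theta(w)\theta(w)^*=2e$, so $\theta(w)$ is a unitary of $eB^{**}e$. Put $f=vv^*$. As $T(w)$ is a contraction, we must have $(1-f)T(w)e=0=fT(w)(1-e)$. Unitaries span $A^{**}$, so $R=T(\cdot)e=fT(\cdot)=v\theta(\cdot)$ is as required.
\end{proof}

We now choose the matrices on which (\ref{pair}) will be tested. For $h=h^*$ and $b$ in $M_n$, put
$$G(X)=2\tr(hX^2)+\tr(bXb^*X),\qquad\mathcal P_n=\{X\in M_n:X\ge0,\ \|X\|_2=1\}.$$

\begin{lemma}\label{test}
For each $n$ one can choose $h$ and $b$ so that every maximizer $X_0$ of $G$ on $\mathcal P_n$ has the following properties.
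\begin{itemize}
\item[(1)] $X_0$ is invertible.
\item[(2)] The only unital positive map $R:M_n\to M_n$ which fixes $b$ and preserves the state $\tr(X_0^2\,\cdot\,)$ is the identity.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=1$ take $h=b=0$. Otherwise let $e_{jk}$ be the matrix units, and put $b=h_1+ih_2$, where for $n=2$
$$h_1=e_{12}+e_{21},\qquad h_2=i(e_{21}-e_{12}),\qquad h=e_{11}-e_{22},$$
and for $n\ge3$
$$h_1=\diag(1,\dots,n),\qquad h_2=\sum_{j<n}(e_{j,j+1}+e_{j+1,j})+i(e_{13}-e_{31}),\qquad h=0.$$
In both cases $h_1,h_2$ have no common nontrivial invariant subspace, and $\tr(bXb^*X)=\sum_j\tr(h_jXh_jX)$.

(1) Let $q$ be the projection onto $\ker X_0$. For $s>0$ we have $\|X_0+sq\|_2^2=1+O(s^2)$ and
$$G(X_0+sq)=G(X_0)+2s\sum_j\|X_0^{1/2}h_jq\|_2^2+O(s^2).$$
Maximality forces $X_0h_jq=0$. Thus $\ker X_0$ is invariant under $h_1$ and $h_2$, and so is zero.

(2) The map $R$ fixes $h_1$ and $h_2$. If $R(x)=x=x^*$, then $R(x^2)\ge x^2$, and equality holds because $R$ preserves a faithful state. So the selfadjoint fixed points form a unital Jordan algebra $\mathcal J$, which is therefore closed under $(x,y,z)\mapsto xyz+zyx$.

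Let $n\ge3$. Then $\mathcal J$ contains each $e_{jj}$, these being polynomials in $h_1$, and hence each $e_{jj}h_2e_{kk}+e_{kk}h_2e_{jj}$. So it contains the permutation matrices of the transpositions $(j,j+1)$, and is invariant under conjugation by all permutation matrices. Since it contains $e_{12}+e_{21}$ and $i(e_{13}-e_{31})$, it contains all selfadjoint matrices.

Let $n=2$. For real $s$ we have $(h_j+sR(h))^2\le R((h_j+sh)^2)=1+s^2$. So $R(h)$ anticommutes with $h_1$ and $h_2$, which means that $R(h)=rh$ for a scalar $r$. Now
$$2\tr(hX_0^2)+2\ge G(X_0)\ge G\big(\diag(\cos\tfrac\pi8,\sin\tfrac\pi8)\big)=2\sqrt2.$$
Thus $\tr(hX_0^2)>0$, and invariance of the state gives $r=1$.
\end{proof}

The following proposition is the main step. We apply (\ref{pair}) to lifts of the pairs $(1+\delta h,\sqrt\delta\,b)$ and let $\delta\to0$. The terms of order zero produce a candidate for a left inverse of $T$, and the terms of order one show that it is a left inverse. The candidate is modelled on the dual map of Accardi--Cecchini and Petz \cite{AC,Pe}. For its use with maps which are only positive, see \cite{LW}.

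\begin{proposition}\label{key}
Let $T:A\to B$ be a contraction, and let $\sigma:A\to B(H)$ be an irreducible representation such that $\nu(\sigma(x),\sigma(y))\le\nu(Tx,Ty)$ for all $x,y\in A$. Then $\sigma=ST$ for some contraction $S:B\to B(H)$.
\end{proposition}

\begin{proof}
Let $E\subset H$ have finite dimension $n\ge1$, and define $c:A\to B(E)=M_n$ by $c(x)=P_E\sigma(x)|_E$. It suffices to find a contraction $S:B\to M_n$ with $ST=c$, for we may then take a point-weak* cluster point as $E$ increases. Let $h,b,G$ be as in Lemma \ref{test}, let $\mu$ be the maximum of $G$ on $\mathcal P_n$, and suppose that $B\subset B(K)$.

\smallskip
{\em Step 1: lifting.} By (F3), $c$ maps the open unit ball onto the open unit ball. By (F3) and functional calculus, it maps the positive contractions onto the positive contractions. Choose $h',b'\in A$ with $c(h')=h$ and $c(b')=b$, and put
$$\mathcal E=\{g\in A:0\le g\le1,\ c(g)=1\},\qquad L=\{x\in A:\sigma(x)E=0\}.$$
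The set $\mathcal E$ is nonempty and convex.

We have $\ker c=L+L^*$. Indeed, let $c(x)=0$ and $z=\sigma(x)P_E$, so that $z^*$ vanishes on $E$. Applying (F3) to the real and imaginary parts of $z$, we find $y\in A$ with $\sigma(y)=z$ and $\sigma(y)^*=z^*$ on $E$. Then $y\in L^*$ and $x-y\in L$.

Suppose that $\omega$ is a state equal to 1 on $\mathcal E$. If $g\in\mathcal E$ and $x\in L$ is a contraction, then $g(1-x^*x)g\in\mathcal E$. Since $g$ fixes the GNS vector of $\omega$, this gives $\omega(x^*x)=0$. Therefore every functional $\psi$ with $0\le\psi\le\omega$ vanishes on $\ker c$, and has the form $\tr(c(\cdot)d)$ for a unique $d\ge0$ in $M_n$.

\smallskip
{\em Step 2: using the hypothesis.} Consider the pairs $\alpha=(\Lambda,\delta)$, where $\Lambda\subset\mathcal E$ is finite and nonempty and $0<\delta\le|\Lambda|^{-2}$. Direct them by letting $\Lambda$ increase and $\delta$ decrease. All limits are taken along an ultrafilter containing the tails of this directed set. Let $g_\alpha\in\mathcal E$ be the average of $\Lambda$.

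Put $x_\alpha=g_\alpha+\delta h'$ and $y_\alpha=\sqrt\delta\,b'$. Taking $X=Y$ to be a maximizer of $G$ in Lemma \ref{trace}, we obtain
$$\nu(Tx_\alpha,Ty_\alpha)\ge\nu(c(x_\alpha),c(y_\alpha))=\nu(1+\delta h,\sqrt\delta\,b)\ge1+\delta\mu.$$
By the same lemma there are positive $X_\alpha,Y_\alpha\in B(K)$, of Hilbert--Schmidt norm one, such that the Hermitian form
$$[x,y]_\alpha=\tr\big(T(x)X_\alpha T(y)^*Y_\alpha\big)$$
satisfies $[x_\alpha,x_\alpha]_\alpha+[y_\alpha,y_\alpha]_\alpha\ge1+\delta\mu-\delta^2$. Note that $|[x,y]_\alpha|\le\|x\|\|y\|$. Expanding,
$$[g_\alpha,g_\alpha]_\alpha+\delta\big(2\re[h',g_\alpha]_\alpha+[b',b']_\alpha\big)\ge1+\delta\mu-(1+\|h'\|^2)\delta^2.$$
Define $\omega(x)=\lim[x,g_\alpha]_\alpha$. Since $[g_\alpha,g_\alpha]_\alpha\le1$, we conclude that
\begin{equation}\label{first}
1-[g_\alpha,g_\alpha]_\alpha=O(\delta),\qquad2\re\omega(h')+\lim[b',b']_\alpha\ge\mu.
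\end{equation}
For $g\in\Lambda$ we have $0\le1-\re[g,g_\alpha]_\alpha\le|\Lambda|(1-[g_\alpha,g_\alpha]_\alpha)=O(\sqrt\delta)$. So $\omega=1$ on $\mathcal E$. As $\|\omega\|\le1$, it follows that $\omega$ is a state.

Put $t_\alpha=T(g_\alpha)$ and $T_\alpha=t_\alpha^*T(\cdot)$. From $\tr(t_\alpha X_\alpha t_\alpha^*Y_\alpha)\to1$ we get $\|t_\alpha X_\alpha t_\alpha^*-Y_\alpha\|_2\to0$. Hence, uniformly for $x,y$ in bounded sets,
\begin{equation}\label{form}
[x,y]_\alpha-\tr\big(T_\alpha(x)X_\alpha T_\alpha(y)^*X_\alpha\big)\to0.
\end{equation}
We also get $\|t_\alpha X_\alpha\|_2\to1$, and so $\|t_\alpha^*t_\alpha X_\alpha-X_\alpha\|_2\to0$. Taking $y=g_\alpha$ in (\ref{form}) now shows that $\omega(x)=\lim\tr(T_\alpha(x)X_\alpha^2)$.

\smallskip
{\em Step 3: the map $S$.} Let $C$ be the $C^*$-algebra of bounded families $z=(z_\alpha)$ in $B(K)$. For $z\in C$ and $x\in A$, set
$$\psi_z(x)=\lim\tr\big(T_\alpha(x)X_\alpha z_\alpha X_\alpha\big),\qquad\phi(z)=\lim\tr(X_\alpha z_\alpha X_\alpha).$$
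If $0\le z\le1$, then $\|\psi_z\|\le\phi(z)$, $\|\psi_{1-z}\|\le1-\phi(z)$, and $\psi_z+\psi_{1-z}=\omega$. Evaluating at $g\in\mathcal E$ shows that $\psi_z(g)=\phi(z)=\|\psi_z\|$. So $\psi_z$ is positive, and likewise $\psi_{1-z}$. By linearity, $\psi_z(g)=\phi(z)$ for all $z\in C$.

By Step 1 there is a positive linear map $z\mapsto d_z$ from $C$ to $M_n$ with $\psi_z=\tr(c(\cdot)d_z)$. Write $d_1=X_0^2$ with $X_0\in\mathcal P_n$. Let $q$ be the range projection of $X_0$, and $M=qM_nq$. The equation $d_z=X_0S_0(z)X_0$ defines a unital positive map $S_0:C\to M$. So
$$S(y)=S_0\big((t_\alpha^*y)_\alpha\big)$$
is a contraction from $B$ to $M$, and for $x,y\in A$,
\begin{equation}\label{sym}
\tr\big(c(x)X_0\,ST(y)\,X_0\big)=\lim\tr\big(T_\alpha(x)X_\alpha T_\alpha(y)X_\alpha\big).
\end{equation}

\smallskip
{\em Step 4: $ST=c$.} The right side of (\ref{sym}) is symmetric in $x$ and $y$. Hence $ST(y)=0$ whenever $qc(y)q=0$. So $ST(y)=R(qc(y)q)$ for a map $R:M\to M$, which is contractive by Step 1, and
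\begin{equation}\label{sym2}
\tr(xX_0R(y)X_0)=\tr(yX_0R(x)X_0)\qquad(x,y\in M).
\end{equation}
For $x\in\mathcal E$, the right side of (\ref{sym}) equals $\phi((T_\alpha(y))_\alpha)=\omega(y)$. That is, $R$ preserves the state $\tr(X_0^2\,\cdot\,)$. By (\ref{sym2}) this means that $R(q)=q$. So $R$ is unital, and hence positive.

Now (\ref{sym2}) says that $R$ is selfadjoint for the inner product $(x|y)=\tr(xX_0y^*X_0)$ on $M$. Its eigenvalues have modulus at most one, because it is contractive for the operator norm. So it is contractive for this inner product too.

Put $b_0=qbq$. By (\ref{form}), and since $S_0$ preserves adjoints, $\lim[b',b']_\alpha=(b_0|Rb_0)$. Thus (\ref{first}) gives
$$\mu\le2\tr(hX_0^2)+(b_0|Rb_0)\le2\tr(hX_0^2)+(b_0|b_0)=G(X_0)\le\mu.$$
Therefore $X_0$ maximizes $G$, and $Rb_0=b_0$. Lemma \ref{test} shows first that $q=1$, and then that $R$ is the identity. So $ST=c$.
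\end{proof}

The last two lemmas are needed only for Theorems \ref{niso} and \ref{approx} respectively. In both, for an irreducible $\sigma:A\to B(H)$, we identify $B(H)$ with the corresponding direct summand of $A^{**}$.

\begin{lemma}\label{corner}
Let $T:A\to B$ be a unital isometry, and let $\sigma:A\to B(H)$ be irreducible. Let $E,F\subset H$ be closed subspaces with $E\ne0$, $E^\perp\subset F$ and $\dim F\ge2$. If the map $T(a)\mapsto P_F\sigma(a)|_E$ is completely contractive, then so is $T(a)\mapsto\sigma(a)$.
\end{lemma}

\begin{proof}
By (F2), $P_F\sigma(\cdot)|_E=W^*\tau(\cdot)V$, where $\tau=\pi T$ with $\pi$ a unital representation, and $V,W$ are contractions defined on $E,F$. Extend $\tau$ to a normal unital positive map on $A^{**}$. Write $\eta\zeta^*$ for the operator $\langle\,\cdot\,,\zeta\rangle\eta$, and $p_\zeta=\zeta\zeta^*$.

Let $\zeta\in E$ and $\eta\in F$ be unit vectors, and let $y\in A^{**}$ be a contraction. Then $x=\eta\zeta^*+(1-p_\eta)y(1-p_\zeta)$ is a contraction with $\langle\tau(x)V\zeta,W\eta\rangle=1$. So $V,W$ are isometries and $\tau(x)V\zeta=W\eta$. Comparing with $y=0$, we find that
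$$\tau(\eta\zeta^*)V\zeta=W\eta,\qquad\tau\big((1-p_\eta)y(1-p_\zeta)\big)V\zeta=0.$$
If $\eta,\eta'\in F$ are orthonormal, then $y=(1-p_\eta)y+(1-p_{\eta'})p_\eta y$. Hence $\tau(y)V\zeta=\tau(yp_\zeta)V\zeta$ for all $y$. In particular $\tau(p_\zeta)V\zeta=V\zeta$. Also, for $\eta\in E^\perp$ we get $\langle W\eta,V\zeta\rangle=\langle V\zeta,\tau(\zeta\eta^*)V\zeta\rangle=0$. So $U=VP_E+WP_{E^\perp}$ is an isometry. Put $\Psi=U^*\tau(\cdot)U$.

Let $\xi\in H$ be a unit vector with $P_E\xi=r\zeta$, where $r>0$ and $\|\zeta\|=1$. Then $\tau(p_\xi)V\zeta=r\tau(\xi\zeta^*)V\zeta=rU\xi$, so $\Psi(p_\xi)\zeta=r\xi$. For any $\eta\in H$, the Cauchy--Schwarz inequality gives
$$r^2|\langle\xi,\eta\rangle|^2=|\langle\Psi(p_\xi)\zeta,\eta\rangle|^2\le r^2\langle\Psi(p_\xi)\eta,\eta\rangle.$$
Thus $\Psi(p_\xi)\ge p_\xi$, and by continuity this holds for all unit vectors $\xi$. Sum over an orthonormal basis containing $\xi$, and use $\Psi(1)=1$. It follows that $\Psi(p_\xi)=p_\xi$, and that $\Psi$ vanishes on the summand of $A^{**}$ complementary to $B(H)$. So $\sigma=\Psi=U^*\pi(T(\cdot))U$.
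\end{proof}

\begin{lemma}\label{minimax}
Let $T=W^*\rho(\cdot)V$, where $\rho:A\to B(L)$ is a representation and $V,W$ are isometries with range projections $P,Q$. Suppose that $\lambda>0$ and that $\nu(T\mathbf a)\ge\lambda\nu(\mathbf a)$ for all finite tuples $\mathbf a$. Let $\sigma:A\to B(H)$ be irreducible. Then there are a unital completely positive map $\Psi:B(L)\to B(H)$ and numbers $\alpha,\beta\in(0,1]$ with
$$\Psi\rho=\sigma,\qquad\Psi(P)\ge\alpha,\qquad\Psi(Q)\ge\beta,\qquad\alpha\beta\ge\lambda^2.$$
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of unital completely positive $\Psi$ with $\Psi\rho=\sigma$. It is convex and point-weak* compact. Fix positive finite rank operators $X,Y$ on $H$ with $\|X\|_2=\|Y\|_2=1$. We first find $\Psi\in\mathcal C$ with
\begin{equation}\label{prod}
\tr(X^2\Psi(P))\,\tr(Y^2\Psi(Q))\ge\lambda^2.
\end{equation}

Let $\mathcal F\subset\mathbb R^A$ be the set of functions
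$$s(a)=\re\langle\Pi(\rho(a))\Pi'(\bar a)\xi,\eta\rangle.$$
Here $\Pi$ is a unital representation of $B(L)$, $\Pi'$ is a representation of $\bar A$ commuting with it, and $\xi=\Pi(P)\xi$ and $\eta=\Pi(Q)\eta$ have norm at most one. Direct sums show that $\mathcal F$ is convex, and ultraproducts show that it is compact. Put $s_0(a)=\tr(\sigma(a)X\sigma(a)^*Y)$. Using the natural representations on $L\otimes\bar L$, with $\xi$ and $\eta$ in the ranges of $V\otimes\bar V$ and $W\otimes\bar W$, we see that
$$\max_{s\in\mathcal F}\sum_ks(a_k)\ge\nu(T\mathbf a)\ge\lambda\sum_ks_0(a_k).$$
Nonnegative weights may be absorbed into the $a_k$. So by the Hahn--Banach separation theorem some $s\in\mathcal F$ satisfies $s\ge\lambda s_0$. Extend $\Pi\rho$ and $\Pi'$ normally. By Kaplansky's density theorem the inequality $s\ge\lambda s_0$ persists on $A^{**}$.

Let $z\in A^{**}$ be the identity of $B(H)$. The range of $(\Pi\rho)(z)\Pi'(\bar z)$ has the form $H\otimes\bar H\otimes K$, with $A$ and $\bar A$ acting on the first two factors. Identify $H\otimes\bar H$ with the Hilbert--Schmidt class. Let $X\otimes\kappa_1$ be the projection of $\xi$ onto $X\otimes K$, and $Y\otimes\kappa_2$ that of $\eta$ onto $Y\otimes K$.

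Take matrix units $e_{ij}$ for a finite dimensional subspace containing the ranges of $X$ and $Y$, and put $a_{ij}=Y^{1/2}e_{ij}X^{1/2}$. Then $\sum a_{ij}Za_{ij}^*=\tr(XZ)Y$ for every $Z$. Summing $s\ge\lambda s_0$ over the $a_{ij}$ therefore gives $\re\langle\kappa_1,\kappa_2\rangle\ge\lambda$. If $\kappa$ is the unit vector in the direction of $\kappa_1/\|\kappa_1\|+\kappa_2/\|\kappa_2\|$, then
$$\re\langle\kappa_1,\kappa\rangle\,\re\langle\kappa_2,\kappa\rangle=\tfrac12\big(\|\kappa_1\|\|\kappa_2\|+\re\langle\kappa_1,\kappa_2\rangle\big)\ge\lambda.$$
For $y\in B(L)$, the compression of $\Pi(y)$ to $H\otimes\bar H\otimes\kappa$ commutes with $B(\bar H)$, so it equals $\Psi(y)\otimes1$. This defines $\Psi\in\mathcal C$, and
$$|\langle\kappa_1,\kappa\rangle|^2=|\langle\xi,X\otimes\kappa\rangle|^2\le\|\Pi(P)(X\otimes\kappa)\|^2=\tr(X^2\Psi(P)).$$
Together with the same estimate for $\kappa_2$, this proves (\ref{prod}).

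The pairs $(Z_1,Z_2)$ of positive finite rank operators with $\tr Z_1\cdot\tr Z_2\ge1$ form a convex set. By (\ref{prod}) and the arithmetic-geometric mean inequality, for each such pair some $\Psi\in\mathcal C$ satisfies $\tr(Z_1\Psi(P))+\tr(Z_2\Psi(Q))\ge2\lambda$. By the minimax theorem a single $\Psi$ works for all pairs. Let $\alpha,\beta$ be the least points of the spectra of $\Psi(P),\Psi(Q)$. Then $r\alpha+\beta/r\ge2\lambda$ for all $r>0$, so $\alpha\beta\ge\lambda^2$.
\end{proof}

\section{Banach-Stone theorems for isometries.}

If $D\subset B$ is a $C^*$-subalgebra, and $I$ is an ideal of $D$ with support projection $p$, we identify $D/I$ with $D(1-p)\subset B^{**}$.

\begin{theorem}\label{main}
For a linear contraction $T:A\to B$ between $C^*$-algebras, the following are equivalent:
\begin{itemize}
\item[(i)] $\nu(a,b)\le\nu(Ta,Tb)$ for all $a,b\in A$; that is, {\rm(\ref{pair})} holds,
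\item[(ii)] $\nu(\mathbf a)\le\nu(T\mathbf a)$ for all finite tuples $\mathbf a$ in $A$,
\item[(iii)] $\|[a_{ij}]\|\le\max\{\|[Ta_{ij}]\|,\|[Ta_{ji}]\|\}$ for all $n$ and all $[a_{ij}]\in M_n(A)$,
\item[(iv)] there is a contraction $S:B\to B(H)$ such that $ST$ is a faithful representation of $A$,
\item[(v)] $T$ is of Holszty\'nski type; that is, it has a reducing $\wedge$-compression which is a 1-1 Jordan triple morphism,
\item[(vi)] $T(\cdot)p_T$ is an isometry,
\item[(vii)] there are a $C^*$-subalgebra $D$ of $B$, an ideal $I$ of $D$ with support projection $p$, a 1-1 Jordan *-homomorphism $\theta:A\to D/I$ whose range generates $D/I$, and a partial isometry $u\in B^{**}$, such that for all $a\in A$
$$T(a)(1-p)=u\theta(a),\qquad u^*u\theta(a)=\theta(a).$$
\end{itemize}
If these hold and $T$ is 2-contractive, then $\theta$ is a *-isomorphism onto $D/I$, and the compression in {\rm(v)} is a triple morphism. If they hold and $T$ is unital, we may take $D=C^*(T(A))$ and $u=1-p$.
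\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (ii). Condition (iii) says that $(Ta,(Ta)^\circ)\mapsto a$ is a complete contraction on a subspace of $B\oplus B^{op}$. So by Lemma \ref{trace}, $\nu(\mathbf a)\le\nu(T\mathbf a\oplus(T\mathbf a)^\circ)=\nu(T\mathbf a)$.

(ii) $\Rightarrow$ (i) is trivial.

(i) $\Rightarrow$ (iv). Proposition \ref{key} applies to every irreducible representation of $A$. Take the direct sum over a separating family of these.

(iv) $\Rightarrow$ (v). After compressing $S$ we may suppose that $ST$ is nondegenerate. Now use Lemma \ref{left}.

(v) $\Rightarrow$ (vi). By Lemma \ref{struct}, $T(\cdot)p_T$ is a 1-1 Jordan triple morphism. It is isometric by Lemma \ref{jtm} and (F4).

(vi) $\Rightarrow$ (vii). Take $D,I,p$ from Lemma \ref{struct}, and apply Lemma \ref{jtm} to $T(\cdot)(1-p)$. We obtain $u$ and a 1-1 Jordan *-homomorphism $\theta$ with
$$\theta(a)^*\theta(b)=T(a)^*T(b)(1-p).$$
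In particular $\theta(h^2)\in D(1-p)$ for $h=h^*$. So $\theta(A)\subset D(1-p)$, and the same formula shows that $\theta(A)$ generates this algebra. If $T$ is unital, this construction gives $D=C^*(T(A))$ and $u=1-p$.

(vii) $\Rightarrow$ (iii). The *-homomorphism $\tilde\theta$ of (F4) is 1-1, hence completely isometric. So $\|[a_{ij}]\|\le\max\{\|[\theta(a_{ij})]\|,\|[\theta(a_{ji})]\|\}$. Since $\theta=u^*T(\cdot)(1-p)$, this gives (iii).

Finally, let $T$ be 2-contractive. Then so is $\theta$. Apply (F1) to its normal extension to $A^{**}$, which is unital as a map into a corner of $B^{**}$. We get $\theta(a)^*\theta(a)\le\theta(a^*a)$ and $\theta(a)\theta(a)^*\le\theta(aa^*)$. The sum of these is an equality, so both are equalities. By polarization $\theta$ is a *-homomorphism, and it is onto because its range generates $D/I$. The same argument, with Lemma \ref{jtm}, applies to the compression in (v).
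\end{proof}

{\bf Remarks.} 1. A complete isometry satisfies (i) with equality, and is 2-contractive. For such maps, (vii) and (v) are conditions (ii) and (iv) of \cite[Theorem 3.1]{BH}.

2. Taking $X,Y$ of rank one in Lemma \ref{trace} shows that $\nu(a,b)\ge\|sa+tb\|^2$ whenever $|s|^2+|t|^2=1$. In a commutative algebra $\nu(a,b)$ is the supremum of these numbers. So every isometry with commutative domain satisfies (i), and we recover the theorem of Chu and Wong on such isometries. A surjective isometry satisfies (iv), with $S=\sigma T^{-1}$ for any faithful $\sigma$.

3. The proof also identifies the kernel $J_T$ of $T(\cdot)p_T$ for an arbitrary contraction $T$. It is the smallest ideal $J$ of $A$ such that
$$\nu(a+J,b+J)\le\nu(Ta,Tb)\qquad(a,b\in A).$$
Indeed $J_T=\ker\tilde\theta$ is an ideal, and the argument for (vii) $\Rightarrow$ (iii) $\Rightarrow$ (ii) gives the inequality for it. If $J$ satisfies the inequality, then Proposition \ref{key} and Lemmas \ref{left} and \ref{struct} show that every irreducible representation vanishing on $J$ vanishes on $J_T$.

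\begin{corollary}\label{two}
For a complete contraction $T:A\to B$ between $C^*$-algebras, the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is a complete isometry,
\item[(ii)] $T$ is completely isometric on every subspace of dimension at most two,
\item[(iii)] $\nu(Ta,Tb)=\nu(a,b)$ for all $a,b\in A$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Given (iii), the theorem shows that $u^*T(\cdot)(1-p)$ is a 1-1 *-homomorphism, which implies (i).
\end{proof}

This corollary does not extend to the triple systems considered in \cite{BH}. On the space $M_{3,1}$ of columns, consider $x\mapsto(Px)_P$, where $P$ runs over the projections of rank two. This complete contraction satisfies (ii). However, it sends the column formed from the three basis vectors, which has norm $\sqrt3$, to one of norm $\sqrt2$.

For matrices we obtain a criterion for the form studied in \cite{CLP}, with no restriction on the sizes.

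\begin{corollary}
A contraction $T:M_n\to M_k$ satisfies {\rm(\ref{pair})} if and only if there are unitaries $U,V\in M_k$ and a contraction $S:M_n\to M_{k-n}$ such that either $T(x)=U(x\oplus S(x))V$ for all $x$, or $T(x)=U(x^t\oplus S(x))V$ for all $x$.
\end{corollary}

\begin{proof}
Such maps satisfy (v) of the theorem. Conversely, let $u\theta(\cdot)$ be the compression in (v), written as in Lemma \ref{jtm}. By (F4) there is a projection $e\le u^*u$ of rank $n$, commuting with $\theta(M_n)$, on whose range $\theta$ is unitarily equivalent to the identity map or to the transpose. Then $T(x)e=ueu^*T(x)=u\theta(x)e$, which is the required form.
\end{proof}

We next determine when a hypothesis at one matrix level can replace (\ref{pair}). Let $d(A)$ be the supremum of the dimensions of the irreducible representations of $A$.

\begin{theorem}\label{niso}
Let $A$ be a $C^*$-algebra, unital in {\rm(2)--(4)}, and consider maps from $A$ into arbitrary $C^*$-algebras.
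\begin{itemize}
\item[(1)] All $n$-isometries are of Holszty\'nski type if and only if $d(A)\le n$.
\item[(2)] For $n\ge2$, all unital $n$-isometries are of Holszty\'nski type if and only if $d(A)\le2n$.
\item[(3)] All unital isometries are of Holszty\'nski type if and only if $d(A)=1$.
\item[(4)] A unital contraction $T$ with $\|\sum a_k^*a_k\|\le\|\sum T(a_k)^*T(a_k)\|$ for all finite tuples is of Holszty\'nski type.
\end{itemize}
In each of the affirmative cases, $T^{-1}:T(A)\to A$ is completely contractive.
\end{theorem}

\begin{proof}
For the affirmative statements it suffices, by Theorem \ref{main} (iii), to show that $\sigma T^{-1}$ is completely contractive for each irreducible $\sigma:A\to B(H)$. If $T$ is an $n$-isometry and $\dim H\le n$, this is Smith's lemma. That settles (1), (3), and the case $\dim H=1$ of (4).

In (2), suppose that $n<\dim H\le2n$. Take $F\subset H$ of dimension $n$, and $E=F^\perp$. Then $B(E,F)$ is a corner of $M_n$, so Smith's lemma gives the hypothesis of Lemma \ref{corner}. In (4), with $\dim H\ge2$, take $F=H$ and $E=\mathbb C\zeta$ for a unit vector $\zeta$. For $x\in M_m(A)$ and a unit column $\gamma\in\mathbb C^m$,
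$$\|\sigma_m(x)(\gamma\otimes\zeta)\|\le\|x\gamma\|\le\|T_m(x)\gamma\|\le\|T_m(x)\|.$$
So again Lemma \ref{corner} applies.

We turn to the converses. By the Amitsur--Levitzki theorem, the property $d\le m$ is equivalent to the standard polynomial identity of degree $2m$. So it passes to products, subalgebras, quotients and opposites. If $T:A\to B$ is of Holszty\'nski type, then by (vii) and (F4) the algebra $A$ embeds in $D_1\oplus D_2^{op}$, where $D_1,D_2$ are quotients of $D$. Hence $d(A)\le d(B)$.

The norm of $x\in M_n(A)$ is the supremum of $|\langle\sigma_n(x)\xi,\eta\rangle|$, over irreducible $\sigma$ and unit vectors $\xi,\eta\in H_\sigma^n$. Therefore the direct sum of all maps $W^*\sigma(\cdot)V$, with $V,W:\mathbb C^n\to H_\sigma$ contractions, is an $n$-isometry into an algebra with $d\le n$. Likewise, the direct sum of all compressions of irreducible representations to subspaces of dimension at most $2n$ is a unital $n$-isometry into an algebra with $d\le2n$. This proves the converses in (1) and (2), and in (3) when $d(A)>2$.

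Finally let $d(A)=2$. Define $T(a)=(\frac12(\sigma(a)+\sigma(a)^t))_\sigma$, where $\sigma$ runs over all unital *-homomorphisms $A\to M_2$. Every $2\times2$ matrix is unitarily equivalent to a symmetric one: diagonalize its real part, and then conjugate by a diagonal unitary to give its imaginary part real entries. So $T$ is a unital isometry. Symmetric $2\times2$ matrices satisfy the commutator identity $[[x,y],[z,w]]=0$. If $T$ were of Holszty\'nski type, then $\theta=T(\cdot)(1-p)$ with $p$ commuting with $T(A)$. The identity would then hold in $\theta(A)$, hence in $\tilde\theta(A)\cong A$, and hence in its quotient $M_2$, where it is false.
\end{proof}

We now come to the approximate version. Its hypothesis holds, with $\lambda=\|T^{-1}\|_{cb}^{-2}$, for every 1-1 complete contraction with $\|T^{-1}\|_{cb}<\sqrt2$. In spirit it is related to the Barnum--Knill estimate for reversing a quantum channel \cite{BK}.

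\begin{theorem}\label{approx}
Let $T:A\to B$ be a complete contraction between $C^*$-algebras, and let $\frac12<\lambda\le1$. Suppose that $\nu(T\mathbf a)\ge\lambda\nu(\mathbf a)$ for all finite tuples $\mathbf a$. Then
$$\|T_n(x)\|\ge(2\lambda-1)\|x\|\qquad(n\ge1,\ x\in M_n(A)).$$
Moreover, for every representation $\sigma$ of $A$ there are a representation $\pi$ of $B$ and isometries $V,W$ such that both maps
$$\pi(T(\cdot))V-W\sigma(\cdot),\qquad W^*\pi(T(\cdot))-\sigma(\cdot)V^*$$
have completely bounded norm at most $2\sqrt{1-\lambda}$.
\end{theorem}

\begin{proof}
Using (F2), write $T$ as in Lemma \ref{minimax}. For an irreducible $\sigma$, take $\Psi,\alpha,\beta$ from that lemma, and let $\Psi=U^*\Pi(\cdot)U$ be a Stinespring dilation. Since $\Psi\rho=\sigma$ is multiplicative, $\Pi(\rho(a))U=U\sigma(a)$. Define $U_1,U_2$ by
$$U+U_1=\Pi(P)U\Psi(P)^{-1},\qquad U+U_2=\Pi(Q)U\Psi(Q)^{-1}.$$
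Then $U^*U_1=0$ and $(U+U_1)^*(U+U_1)=\Psi(P)^{-1}$. So $\|U+U_1\|^2\le1/\alpha$ and $\|U_1\|^2\le(1-\alpha)/\alpha$. The same holds for $U_2$ with $\beta$. Also
$$(U+U_2)^*\,\Pi(Q\rho(a)P)\,(U+U_1)=\sigma(a)+U_2^*\Pi(\rho(a))U_1.$$
The maps $Q\rho(\cdot)P$ and $T$ give the same matrix norms. Hence for $x\in M_n(A)$,
$$\sqrt{\alpha\beta}\,\|\sigma_n(x)\|\le\|T_n(x)\|+\sqrt{(1-\alpha)(1-\beta)}\,\|x\|.$$
Here $\sqrt{\alpha\beta}\ge\lambda$ and $\sqrt{(1-\alpha)(1-\beta)}\le1-\sqrt{\alpha\beta}\le1-\lambda$. Taking the supremum over $\sigma$ proves the first assertion.

Now let $\sigma$ be any representation. By (F2) we may write $(2\lambda-1)\sigma=W^*\tau(\cdot)V$, with $\tau=\pi T$ and new isometries $V,W$. Extend $\sigma$ and $\tau$ to $A^{**}$. For a unitary $w\in A^{**}$ and a unit vector $\xi$,
$$\|\tau(w)V\xi-W\sigma(w)\xi\|^2\le2-2(2\lambda-1)=4(1-\lambda).$$
The same bound holds for $\|\tau(w)^*W\xi-V\sigma(w)^*\xi\|^2$, and at every matrix level. The Russo--Dye theorem completes the proof.
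\end{proof}

We do not claim that the constant $2\lambda-1$ is best possible. The passage to a representation $\pi$ is unavoidable, however, since $B^{**}$ need not contain a copy of $A$ at all. To see this, let $T:M_N\to\bigoplus_{j=1}^NM_{N-1}$ be the direct sum of the compressions to the coordinate hyperplanes. For unit vectors $\xi,\eta\in\mathbb C^n\otimes\mathbb C^N$, some $j$ has $\|(1\otimes e_{jj})\xi\|+\|(1\otimes e_{jj})\eta\|\le2/\sqrt N$. Hence $\|T_n(x)\|\ge(1-2/\sqrt N)\|x\|$, although the target algebra has $d=N-1$.

\begin{example}\label{ex}
Corollary \ref{two} suggests that pairs might suffice in Theorem \ref{approx} as well. They do not. For each $\epsilon\in(0,1)$ we construct unital completely positive isometries $T$ with $\nu(Ta,Tb)\ge(1-\epsilon)\nu(a,b)$ for all $a,b$, and with $\|T^{-1}\|_{cb}$ arbitrarily large.

Put $r=\epsilon/4$, choose $m\ge1$ with $r^{1/m}\ge1-\epsilon$, and let $k=4^m$. For $N>k$ put $Q=1-e_{11}\in M_N$, and define on $M_N$
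$$T(x)=QxQ\oplus(PxP)_P,$$
where $P$ runs over the projections of rank $k$. As a map into the product of these corners, $T$ is unital and completely positive. It is isometric because $k\ge2$.

The column with entries $e_{21},\dots,e_{N1}$ has norm $\sqrt{N-1}$. Its image has norm at most $\sqrt k$, since $Qe_{j1}Q=0$ and $\sum_je_{1j}Pe_{j1}\le ke_{11}$. So $\|T^{-1}\|_{cb}\ge\sqrt{(N-1)/k}$.

Now let $\nu(a,b)=1$, and let $\Phi(Z)=aZa^*+bZb^*$ act on the Hilbert--Schmidt class. By Lemma \ref{trace} there are $X,Y\in\mathcal P_N$ with $\Phi(X)=Y$ and $\Phi^*(Y)=X$. Suppose first that $X$ and $Y$ have operator norm at most $r$. Then $\|X-QXQ\|_2$ and $\|Y-QYQ\|_2$ are at most $2r$, so
$$\nu(QaQ,QbQ)\ge\tr\big(\Phi(QXQ)\,QYQ\big)\ge1-4r=1-\epsilon.$$

Otherwise, replacing $(a,b)$ by $(a^*,b^*)$ if necessary, we have $\|X\|>r$. Choose a rank one projection $Z_0$ with $\tr(Z_0X)>r$, and put $Z_j=(\Phi^*\Phi)^jZ_0$. Then $Z_j$ is positive, has rank at most $4^j$, and satisfies $\|Z_j\|_2\ge\tr(Z_jX)>r$. So for some $j<m$,
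$$\|\Phi(Z_j)\|_2\ge\|Z_{j+1}\|_2\ge r^{1/m}\|Z_j\|_2.$$
The ranges of $Z_j$ and $\Phi(Z_j)$ span a space of dimension at most $3\cdot4^j\le k$. If the range of $P$ contains this space, then $\nu(PaP,PbP)\ge r^{1/m}\ge1-\epsilon$. In either case $\nu(Ta,Tb)\ge1-\epsilon$.
\end{example}

\end{document}
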